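\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diam}{diam}

\title[The no-$\beta$ McMullen game]{A short proof of the perfect set theorem for the no-$\beta$ McMullen game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The no-$\beta$ McMullen game is played with scaled translates of a convex body $P\subseteq\R^d$ and has a target set $A\subseteq\R^d$. Crone, Fishman and Jackson proved that if $P$ is strictly convex, a polytope, or planar, then player $\I$ has a winning strategy exactly when $A$ contains a perfect set, and player $\II$ has one exactly when $A$ is countable. We give one short proof for all three cases. It rests on a pigeonhole argument that selects two points of $A$, and it uses neither elementary substructures nor determinacy. The proof also covers smooth bodies and centrally symmetric bodies, and hence every norm on $\R^d$.
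\end{abstract}

\maketitle

\section{Introduction}

In McMullen's absolute game \cite{McMullen}, one player chooses a nested sequence of balls in $\R^d$, and after each choice the opponent deletes a ball that must be avoided from then on. A parameter $\beta$ bounds both the size of the deleted ball and the speed at which the nested balls shrink. Crone, Fishman and Jackson \cite{CFJ} dropped the parameter and allowed other shapes in place of balls.

To describe their game, let $P\subseteq\R^d$ be a \emph{convex body}, that is, a compact convex set with non-empty interior $P^\circ$. A \emph{copy} of $P$ is a set $a+\rho P$ with $\rho>0$, and $\rho$ is its \emph{scale}. One copy is \emph{smaller} than another if its scale is strictly smaller. Given $A\subseteq\R^d$, the \emph{no-$\beta$ McMullen game} $G_P(A)$ proceeds in rounds. In round $n$, player $\I$ chooses a copy $Q_n$, and player $\II$ answers with any smaller copy $M_n$. Player $\I$ must keep $Q_{n+1}\subseteq Q_n\sm M_n$, and wins if $\bigcap_n Q_n$ meets $A$.

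As in \cite{CFJ}, the ambient theory is $\mathsf{ZF}+\mathsf{DC}$, and target sets are arbitrary. Perfect sets are non-empty by convention.

The model for results on this game is the perfect set game of Davis \cite{Davis}, in which $\I$ wins on the targets containing a perfect set and $\II$ wins on the countable ones. Fishman, Reams and Simmons \cite{FRS} characterized the countable Borel sets in the same way by a version of McMullen's game in which only the deleting player is bound by $\beta$. Brian and Clontz \cite{BC} did so for arbitrary sets of reals in Baker's game. For the no-$\beta$ game we prove the following.

\begin{theorem}\label{main}
Let $P\subseteq\R^d$ be a convex body satisfying one of these conditions:
\begin{enumerate}
\item $P$ is strictly convex;
\item $P$ is a polytope;
\item $d=2$;
\item $P$ is centrally symmetric;
\item $P$ is smooth, that is, it has just one supporting hyperplane at each boundary point.
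\end{enumerate}
Then for every $A\subseteq\R^d$, player $\I$ has a winning strategy in $G_P(A)$ if and only if $A$ contains a perfect set, and player $\II$ has a winning strategy if and only if $A$ is countable.
\end{theorem}

Cases (1)--(3) are Theorems 2--4 of \cite{CFJ}, where each has its own proof. Cases (4) and (5) appear to be new, and come from the same arguments as (1) and (3).

Several ideas below are taken from \cite{CFJ}: playing a smallest copy through two points of $A$, sorting directions into finitely many cones, passing to an affine subspace of least dimension, and thinning an uncountable set finitely many times. The treatment of a strategy for $\II$ follows Davis's argument, as does the one in \cite{CFJ}; the open sets we use in it resemble those in \cite{FRS}. Attaching a rational neighborhood to each point is a classical device, familiar from results such as Young's theorem on one-sided limits \cite{Young}.

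There are three simplifications. First, we look only for two points that are approached from the correct sides, rather than for an uncountable homogeneous set, and the pigeonhole principle supplies them. Second, we never need to know how the face containing a longest chord varies with the direction of the chord. This removes the analysis of extreme and critical segments in \cite[\S\S4--5]{CFJ}. Third, Lindel\"of's theorem takes the place of elementary substructures, and an explicit strategy for $\I$ takes the place of determinacy.

Two implications in Theorem~\ref{main} hold for every convex body. We include the proof, which is essentially that of \cite[Fact 5]{CFJ}.

\begin{fact}\label{easy}
If $A$ is countable, then $\II$ has a winning strategy in $G_P(A)$. If $\I$ has a winning strategy, then $A$ contains a perfect set.
\end{fact}

\begin{proof}
If $A$ is countable, $\II$ covers its $n$th point in round $n$.

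For the second statement assume $0\in P$. Say that $\II$ \emph{halves} the move $a+\rho P$ by answering $a+\frac{\rho}{2}P$. The next move $a'+\rho'P$ of $\I$ then has $\rho'<\rho/2$. Indeed, $a'+\rho'P\subseteq a+\rho P$ gives $a'\in a+(\rho-\rho')P$, by comparing support functions. So if $\rho'\geq\rho/2$, the point $a'$ of the new move would have been deleted.

Let $\I$ follow a winning strategy, and consider a position ending with a move $Q$ of $\I$. Player $\II$ can halve $Q$, obtaining a reply $Q^0$. Alternatively, $\II$ can play $Q^0$ and then halve the reply to it, obtaining $Q^1$. The copies $Q^0,Q^1\subseteq Q$ are disjoint and have less than half the scale of $Q$. Iterating gives a Cantor scheme whose branches are runs won by $\I$, and hence a perfect subset of $A$.
\end{proof}

The proof also yields the geometric results of \cite{CFJ}, which concern the following variant of the Cantor--Bendixson derivative.

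\begin{definition}[{\cite[Definition 7]{CFJ}}]
For a copy $Q$, consider the points of $A\cap\partial Q$ that are limit points of $A\cap Q^\circ$, or of $A\cap\partial Q\cap H$ for some supporting hyperplane $H$ of $Q$. Call $Q$ \emph{good for $A$} if no smaller copy contains all these points. Let $A'_P$ be the set of $x\in A$ such that every open ball containing $x$ contains a copy good for $A$. Let $A^\infty_P$ be the set at which this operation stabilizes when iterated transfinitely, with intersections at limit stages.
\end{definition}

\begin{theorem}\label{derivative}
Let $P$ be as in Theorem~\ref{main}. Then $A\sm A^\infty_P$ is countable for every $A\subseteq\R^d$. A closed set $A$ is countable if and only if $A^\infty_P=\emptyset$.
\end{theorem}

In particular $A^\infty_P\neq\emptyset$ for every uncountable $A$. In \cite[Theorem 8]{CFJ} this is proved in cases (1)--(3) when $A$ contains a perfect set.

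We end with notation. Let $D=\diam P$, and fix $r>0$ such that $P$ contains a closed Euclidean ball of radius $r$. A \emph{chord} of a copy $Q$ is a non-degenerate segment in $Q$. It is \emph{maximal} if no parallel chord of $Q$ is longer. Every direction has a maximal chord, and maximal chords of $P$ have length at least $2r$. No copy smaller than $Q$ contains both ends of a maximal chord of $Q$, since rescaling would give a longer parallel chord of $Q$.

An \emph{open face} of $P$ is either $P^\circ$ or the relative interior of $P\cap H$ for a supporting hyperplane $H$. An open face $F$ is convex and is open in its affine hull $\aff F$. If $p\in\overline F$ and $x\in F$, then the half-open segment $(p,x]$ lies in $F$. For $Q=a+\rho P$ we write $F_Q=a+\rho F$.

For $R\subseteq\R^d$, let $R^*$ be the set of points of $R$ all of whose neighborhoods meet $R$ in an uncountable set. Then $R\sm R^*$ is countable, so an open set that meets $R^*$ meets it in an uncountable set.

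\section{The main argument}\label{sec:game}

We use just one property of $P$. It says that a vector pointing roughly along a maximal chord enters, from the end of the chord, the same open face as the chord does. By a \emph{cone} we mean a set closed under multiplication by positive scalars. Given a partition of $\R^d\sm\{0\}$ into cones, $C(v)$ denotes the cone containing $v$.

\begin{definition}\label{tame}
The body $P$ is \emph{tame} if there are a partition of $\R^d\sm\{0\}$ into finitely many cones, and a finite family $\cF$ of open faces, with the following property. In every direction there are a maximal chord $[p,q]$ of $P$ and a face $F\in\cF$ such that
\begin{equation}\label{star}
\begin{aligned}
p+w&\in F\quad\text{for all sufficiently short } w\in C(q-p),\\
q+w&\in F\quad\text{for all sufficiently short } w\in C(p-q).
\end{aligned}\tag{$*$}
\end{equation}
\end{definition}

Sections~\ref{sec:strict}--\ref{sec:plane} show that all the bodies in Theorem~\ref{main} are tame. In this section and the next, $P$ is tame, and the cones and $\cF$ are fixed.

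Say that a copy $Q$ is \emph{$F$-anchored} in a set $R$ if $Q$ has a maximal chord whose two ends belong to $R$ and are limit points of $R\cap F_Q$. In that case:
\begin{itemize}
\item[(a)] every smaller copy misses a point of $R\cap F_Q$, because it is closed and misses an end of the chord;
\item[(b)] $Q$ meets $R$ and has scale at most $\diam(R)/(2r)$.
\end{itemize}
The following lemma is proved in Section~\ref{sec:cone}.

\begin{lemma}[Cone lemma]\label{cone}
For every uncountable $A\subseteq\R^d$ there are an uncountable $X\subseteq A$ and a face $F\in\cF$ with this property: for each uncountable $R\subseteq X$, some copy $Q$ with $X\subseteq\aff F_Q$ is $F$-anchored in $R$.
\end{lemma}

Given such $X$ and $F$, call a copy $Q$ \emph{admissible} if $X\subseteq\aff F_Q$, and write ``anchored'' for ``$F$-anchored''. If $Q$ is admissible, then $X\cap F_Q$ is open in $X$. Small admissible copies are also legal moves, even when $F$ lies in the boundary of $P$.

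\begin{lemma}\label{nest}
Let $Q$ be admissible, let $M$ be any copy, and let $z\in (X\cap F_Q)\sm M$. If $B$ is a sufficiently small ball containing $z$, then every admissible copy $Q'$ anchored in a subset of $B$ is contained in $Q\sm M$.
\end{lemma}

\begin{proof}
By (b), taking $B$ small forces $Q'$ into any prescribed neighborhood of $z$. So $Q'$ misses $M$, and $Q'=h(Q)$ for a map $h(u)=(1-t)c+tu$ with $t>0$ small. The spaces $\aff F_Q$ and $\aff F_{Q'}$ are translates of each other and both contain $X$, so they are equal. This space contains $z$ and $h(z)$, and therefore contains
\[
c=z+\frac{h(z)-z}{1-t}.
\]
Since $h(z)\in Q'$, the point $c$ is close to $z$. As $F_Q$ is open in its affine hull, $c\in F_Q\subseteq Q$. By convexity, $Q'=(1-t)c+tQ\subseteq Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for tame $P$]
By Fact~\ref{easy}, two implications remain.

\smallskip
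\emph{If $A$ contains a perfect set $K$, then $\I$ has a winning strategy.}
Apply Lemma~\ref{cone} to $K$ to get $X\subseteq K$ and $F$. For each rational open ball $B$ meeting $X^*$, choose an admissible copy $Q_B$ anchored in $X^*\cap B$. Enumerate these copies, and let $\I$ always play the first one that is legal.

There always is one. If $\I$ has played $Q=Q_B$ and $\II$ has answered $M$, then (a) gives a point $z\in(X^*\cap F_Q)\sm M$. By Lemma~\ref{nest}, $Q_{B'}$ is legal for every small enough rational ball $B'$ containing $z$. The moves of $\I$ are nested compact sets meeting the closed set $K$, so their intersection meets $K$.

\smallskip
\emph{If $A$ is uncountable, then $\II$ has no winning strategy.}
Suppose that $\tau$ is one, and apply Lemma~\ref{cone} to get $X\subseteq A$ and $F$. By a \emph{position} we now mean a finite sequence of complete rounds in which $\I$ plays legal admissible copies and $\II$ follows $\tau$. Put $V(\emptyset)=X$, and for a position $s$ with last round $(Q,M)$ put
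\[
V(s)=(X\cap F_Q)\sm M.
\]
These sets are open in $X$. Let $W(s)$ be the union of the sets $V(s')$ over all positions $s'$ extending $s$ by one round. By Lindel\"of's theorem, countably many of the $s'$ give the same union. Starting at $\emptyset$ and keeping only such a countable set of extensions at each step, we obtain a countable tree $T$ of positions.

Every $z\in X$ lies in $V(s)\sm W(s)$ for some $s\in T$. Otherwise we could follow an infinite branch of $T$ along which $z\in V(s)$ throughout. That would be a run in which $\II$ follows $\tau$ and all moves of $\I$ contain the point $z\in A$.

Hence $R=V(s)\sm W(s)$ is uncountable for some $s\in T$. Take $z\in R^*$ and a small ball $B$ about $z$, and let $Q'$ be an admissible copy anchored in $R\cap B$. It is a legal move after $s$, by Lemma~\ref{nest} (or trivially, if $s=\emptyset$). By (a), the reply of $\tau$ to $Q'$ misses a point of $R\cap F_{Q'}$. That point belongs to $W(s)$, contrary to the definition of $R$.
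\end{proof}

\section{The cone lemma}\label{sec:cone}

\begin{proof}[Proof of Lemma~\ref{cone}]
Let $S$ be an affine subspace of least dimension for which $A\cap S$ is uncountable. Say that $R\subseteq A\cap S$ \emph{admits} $F$ if some copy $Q$ with $S\subseteq\aff F_Q$ is $F$-anchored in $R$. We claim that every uncountable $R\subseteq A\cap S$ admits some $F\in\cF$.

There are only finitely many cones. So each $x\in R$ lies in a rational open ball $B_x$ such that, for every cone $C$ of the partition,
\[
R\cap(x+C)\cap B_x\neq\emptyset\quad\Longrightarrow\quad x\text{ is a limit point of }R\cap(x+C).
\]
Take $B_x$ to be the first such ball in a fixed enumeration. Then $B_x$ is the same ball for all $x$ in some uncountable $R'\subseteq R$.

Fix $x\in R'$. For $F\in\cF$, let $E_F$ be the translate of $\aff F$ through $x$. If $S\not\subseteq E_F$, then $A\cap S\cap E_F$ is countable by the choice of $S$. We can therefore choose $y\in R'\sm\{x\}$ so that, for every $F\in\cF$,
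\begin{equation}\label{generic}
y\in E_F\quad\Longrightarrow\quad S\subseteq E_F.
\end{equation}

Take $[p,q]$ and $F$ from Definition~\ref{tame}, with $y-x=\rho(q-p)$ and $\rho>0$. Then $[x,y]$ is a maximal chord of $Q=x+\rho(P-p)$. Since $y\in B_y=B_x$, the point $x$ is a limit point of $R\cap(x+C(y-x))$. By \eqref{star}, it is a limit point of $R\cap F_Q$. The same holds for $y$, since $x\in B_y$. Thus $Q$ is $F$-anchored in $R$. The closed set $\aff F_Q$ contains $x$ and $y$, so it equals $E_F$, and it contains $S$ by \eqref{generic}. This proves the claim.

Now suppose that the lemma fails. Then for each $F\in\cF$, every uncountable subset of $A\cap S$ has an uncountable subset that does not admit $F$. Starting from $A\cap S$, pass to such a subset once for each $F\in\cF$. If a set does not admit $F$, neither do its subsets. So the last set is uncountable and admits no face in $\cF$, contradicting the claim.
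\end{proof}

\section{Strictly convex and symmetric bodies}\label{sec:strict}

Let $P$ be strictly convex or centrally symmetric. Then there is $\delta>0$ such that every direction has a maximal chord whose midpoint $m$ satisfies $\overline B(m,\delta)\subseteq P^\circ$. In the strictly convex case, this is because the midpoints of all chords of length at least $2r$ form a compact subset of $P^\circ$. In the symmetric case, say $P=-P$, there is a maximal chord with midpoint $0$ in every direction, since any chord $[a,b]$ can be translated to the chord with ends $\pm(b-a)/2$.

Let $\cF=\{P^\circ\}$, and take the cones over a finite partition of the unit sphere into sets of diameter at most $\delta/D$. Let $[p,q]$ be a chord as above, and put $\ell=|m-p|\leq D$. If $u\in C(q-p)$ is a unit vector, then $|p+\ell u-m|\leq\delta$. Hence $p+tu\in P^\circ$ for $0<t\leq\ell$. The same applies at $q$, so $P$ is tame.

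\section{Polytopes in $\R^d$}\label{sec:poly}

Write $P=\{u: g_i(u)\leq b_i\text{ for }i=1,\dots,k\}$, with the $g_i$ non-zero linear functionals. Put two vectors in the same cone if each $g_i$ has the same sign ($+$, $-$ or $0$) on both. Let $\cF$ be the finite family of all open faces.

Given a maximal chord $[p,q]$, let $J=\{i: g_i(p)=g_i(q)=b_i\}$. The chord has its midpoint in the open face
\[
F=\{u: g_i(u)=b_i\text{ for }i\in J,\ \ g_i(u)<b_i\text{ for }i\notin J\}.
\]
Let $w\in C(q-p)$. If $i\in J$, then $g_i(w)=0$. If $i\notin J$ and $g_i(p)=b_i$, then $g_i(q-p)<0$, so $g_i(w)<0$. For the remaining $i$ we have $g_i(p)<b_i$, and hence $g_i(p+w)<b_i$ when $w$ is short. So $p+w\in F$ for all sufficiently short $w\in C(q-p)$. The same applies at $q$, so $P$ is tame.

\section{Planar and smooth bodies}\label{sec:plane}

Suppose that $d=2$ or that $P$ is smooth. Put $\eta=r/D$, and call a boundary point \emph{sharp} if it has two outer unit normals at distance at least $\eta$. A smooth body has no sharp points. A planar body has finitely many, because the outer unit normals at a sharp point fill an arc of length at least $\eta$, and the arcs of distinct points have disjoint interiors.

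Let $\cF$ consist of $P^\circ$ and, when $d=2$, the open edges whose closures contain a sharp point. This family is finite, as a point lies on at most two edges. Partition the unit sphere into finitely many sets of diameter at most $\eta$. Refine the partition so that, for each sharp point $p$ and each $F\in\cF$, whether $p+ru\in F$ depends only on the part containing $u$. Take the cones over the resulting parts.

Let $[p,q]$ be a maximal chord, and put $v=(q-p)/|q-p|$. We show that the first line of \eqref{star} holds with a face $F\in\cF$ containing the open segment $(p,q)$. Distinct faces in $\cF$ are disjoint, so by symmetry the second line holds with the same $F$.

\smallskip
\emph{Case 1: $p$ is sharp.} Then $d=2$, and $(p,q)$ lies in a face $F\in\cF$, either $P^\circ$ or an open edge. Since $|q-p|\geq 2r$, we have $p+rv\in F$. Hence $p+ru\in F$ for every unit vector $u\in C(v)$. As $p\in\overline F$, it follows that $p+tu\in F$ for $0<t\leq r$.

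\smallskip
\emph{Case 2: $p$ is not sharp.} By maximality, $q-p$ is a boundary point of $P-P$. Let $n$ be an outer unit normal to $P-P$ there. Then $-n$ is an outer normal to $P$ at $p$, and $n\cdot(q-p)$ is the width of $P$ in direction $n$. This width is at least $2r$, so $n\cdot v\geq2\eta$. Let $u$ be a unit vector with $|u-v|\leq\eta$. Every outer unit normal $n'$ at $p$ has $|n+n'|<\eta$, and so
\[
n'\cdot u=-n\cdot v+(n+n')\cdot u+n\cdot(v-u)<-2\eta+\eta+\eta=0.
\]
The ray from $p$ in direction $u$ therefore meets $P^\circ$, since otherwise a hyperplane separating the two would give an $n'$ with $n'\cdot u\geq0$. The open sets $\{u: p+tu\in P^\circ\}$ increase as $t$ decreases to $0$, and they cover the compact set of unit vectors within $\eta$ of $v$. So one of them contains that set. Thus $F=P^\circ$ works.

\smallskip
Hence $P$ is tame, and Theorem~\ref{main} is proved in all five cases.

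\section{The derivative}

\begin{proof}[Proof of Theorem~\ref{derivative}]
Let $z\in A^*$, and let $U$ be an open ball containing $z$. Apply Lemma~\ref{cone} to $A^*\cap B$, where $B$ is a small ball about $z$. This gives a copy $Q$ that is $F$-anchored in $A^*\cap B$ for some $F$, and $Q\subseteq U$ by (b). The face $F_Q$ either equals $Q^\circ$ or lies in $\partial Q\cap H$ for a supporting hyperplane $H$. So the two ends of the anchoring chord show that $Q$ is good for every superset of $A^*$. By transfinite induction $A^*\subseteq A^\infty_P$, and hence $A\sm A^\infty_P$ is countable.

A copy good for a set contains a limit point of that set, so $A^\infty_P$ has no isolated points. If $A$ is closed, then so are all its derivatives, and $A^\infty_P$ is empty or perfect. It is therefore empty when $A$ is closed and countable.
\end{proof}

\section{An example and a question}

Not every convex body is tame. In a solid circular cone in $\R^3$, each segment from the apex to the rim is the only maximal chord in its direction, and these segments give infinitely many different open faces. It is announced in \cite[\S8]{CFJ} that the conclusion of Theorem~\ref{main} holds for such a cone as well, so tameness should not be a necessary condition. Our argument does not settle the general problem, which is Question~1 of \cite{CFJ}.

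\begin{question}
Does the conclusion of Theorem~\ref{main} hold for every convex body in $\R^d$ when $d\geq3$?
\end{question}

\end{document}
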